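\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newcommand{\etal}{\emph{et al.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the\\ Compatible Connectivity-Augmentation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a planar graph with $n$ vertices and $r\ge2$ components comes with $k\ge2$ isomorphic planar straight-line drawings. Aloupis, Barba, Carmi, Dujmovi\'c, Frati and Morin proved that $O(nr^{1-1/k})$ new vertices and edges suffice to connect the graph in the same way in all $k$ drawings, and that this is tight for $r\le n/4$. We give short proofs of both bounds. For the upper bound, we hang each component from a temporary tree by one edge, and slide these edges off the tree one at a time. For the lower bound, we put isolated vertices in a fixed maze and count the vertices of the augmentation in disjoint balls. This gives $\Omega((n-r)r^{1-1/k})$ for all $2\le r\le n-3$.
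\end{abstract}

\section{Introduction}

A planar straight-line drawing with $r$ components can be made connected with $r-1$ segments. Suppose instead that we have several drawings of one labelled graph, and must add the same vertices and edges to all of them without creating crossings. Components that are neighbours in one drawing may be far apart in another, so the connecting paths may need many bends. How many are needed in total?

Aloupis \etal~\cite{abcdfm} were led to this question by morphing, where the drawings are the key frames of an animation, and answered it up to a constant factor. The purpose of this paper is to give a simpler proof of their answer.

\subsection{Formal Problem Statement and Main Result}

A \emph{drawing} of a graph puts its vertices at distinct points of $\R^2$ and represents its edges by line segments. It is \emph{planar} if no open edge meets another edge or a vertex. Two planar drawings are \emph{isomorphic} if one can be moved continuously to the other through planar drawings. Let $G_1,\ldots,G_k$ be isomorphic planar drawings of a graph $\mathcal G$. A \emph{compatible augmentation} is a connected supergraph $\mathcal H$ of $\mathcal G$ that has isomorphic planar drawings $H_1,\ldots,H_k$, where $H_i$ restricts to $G_i$ on $\mathcal G$.

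\medskip
\noindent\textbf{Main Result} (Aloupis \etal~\cite{abcdfm})\textbf{:} {\itshape Let $k\ge2$ and $2\le r\le n$. Any $k$ isomorphic planar drawings of a graph with $n$ vertices and $r$ components have a compatible augmentation of size $O(nr^{1-1/k})$. Whenever $r\le n/4$, there are such drawings for which every compatible augmentation has size $\Omega(nr^{1-1/k})$.}
\medskip

We prove both statements with explicit constants that do not depend on $n$, $r$ or $k$. Our lower bound counts only the added edges, and it remains tight for $r\le(1-\eta)n$, for any fixed $\eta>0$.

\subsection{Related Work}

Compatible triangulations were studied for simple polygons by Aronov, Seidel and Souvaine~\cite{ass}, and for polygons with holes by Babikov, Souvaine and Wenger~\cite{bsw}. The latter begin by connecting the holes compatibly with $O(n^2)$ edges.

The only earlier proof of the Main Result that we know is that of Aloupis \etal\ (our comparisons are with its arXiv version). We keep its plan: give each component a rank in each drawing, regard the $k$ ranks as a point of $\R^k$, and connect the components in the order of a short path through these points. Most of the work in~\cite{abcdfm} goes into drawing the connections without crossings. This is done with three families of offset curves, a shrinking cone at every component, and a four-part ``escape invariant''. Separate detours protect the unvisited components and put the visited ones on the correct side of the path. We replace all of this with one repeated operation, which requires no record of distances or visibility.

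Routing edges close to an auxiliary tree is an idea of Pach and Wenger~\cite{pw}. Chan \etal~\cite{cfglms} carry it out inside a face of a given drawing, and their method for visiting the leaves of a tree in a prescribed order, using nested curves around growing subtrees, is the closest precedent for Lemma~\ref{lem:route}. Their theorem allows $O(n)$ bends on every connection, which here gives $O(nr)$. The bisector construction in Lemma~\ref{lem:follow} appears in both~\cite{abcdfm} and~\cite{cfglms}. Our operation is a polygonal version of the edge slide used to transform non-crossing spanning trees~\cite{aah}.

The lower bound in~\cite{abcdfm} uses nested polygons with gaps on alternating sides, and we borrow this obstacle. There the polygons are the components. They are nested according to random permutations, and a traversal of a minimal augmentation is used to control overlaps between paths. Keeping the obstacle fixed and moving only isolated vertices lets us use a plain grid in place of the permutations, and disjoint balls in place of the traversal.

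\subsection{Outline}

We treat the faces separately, and all in the same way. Inside a face we draw a tree and attach each incident component to it by a single edge, its \emph{leg}. The rank of a component is the time at which a walk around this structure first reaches it.

To connect the components in any given order $C_1,C_2,\ldots$, we slide the foot of the leg of $C_1$ along the walk until it reaches $C_2$, so that the leg becomes a path from $C_1$ to $C_2$. We then slide the leg of $C_2$ to $C_3$, and so on. At each step, everything built so far hangs from the very leg that is sliding. The new path therefore never has to go around an old one, and its number of bends is bounded by a difference of ranks, plus one.

Section~\ref{sec:upper} gives the details, and Section~\ref{sec:lower} proves the lower bound. Appendix~\ref{app:tour} contains the classical estimate for short paths in a cube.

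\section{Upper Bounds}\label{sec:upper}

\subsection{Preliminaries}

The clockwise orders of the edges around the vertices of a planar drawing form its \emph{rotation system}. A \emph{corner} is the angular sector between two consecutive edges at a vertex; a vertex of degree $0$ or $1$ has one corner, of angle $2\pi$. A planar drawing with $n$ vertices has $\sum_v\max\{\deg v,1\}\le 6n$ corners. A \emph{boundary walk} is a closed walk that leaves each vertex by the clockwise successor of the edge on which it arrived, and so keeps a face on its left. The corners that one component has in one face form a single boundary walk, which has length $0$ if the component is an isolated vertex.

Like~\cite{abcdfm}, we use the standard combinatorial description of isomorphism. Isomorphic drawings have the same rotation system, the same partition of the corners into faces, and the same outer face. Conversely, two planar drawings of a connected graph with the same rotation system and the same outer face are isomorphic~\cite{cairns,thomassen}; see also~\cite{morph}.

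Our one geometric tool is the familiar fact that a path can be drawn alongside a boundary walk.

\begin{lemma}\label{lem:follow}
Let $c_0,\ldots,c_\ell$, $\ell\ge2$, be distinct consecutive corners of a boundary walk in a planar drawing $D$, at vertices $v_0,\ldots,v_\ell$ with $v_0\ne v_\ell$. There is a path $P$ with $\ell+1$ new interior vertices that leaves $v_0$ through $c_0$ and enters $v_\ell$ through $c_\ell$, such that $D\cup P$ is planar.
\end{lemma}

\begin{proof}
Let $z_t$ be the point on the bisector of $c_t$ at a small distance $\varepsilon$ from $v_t$, and let $P=(v_0,z_0,z_1,\ldots,z_\ell,v_\ell)$. The bisector cuts each corner, viewed as an unbounded sector, into two open convex halves. The corners $c_{t-1}$ and $c_t$ do not both have angle $2\pi$, since an isolated edge has only two corners. So, for small $\varepsilon$, the open segment $z_{t-1}z_t$ lies in both the half of $c_{t-1}$ and the half of $c_t$ that border the left side of $v_{t-1}v_t$.

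Give each vertex and open edge of $D\cup P$ an \emph{anchor} in $D$. Those of $D$ are their own anchors, $z_t$ and $v_tz_t$ have anchor $v_t$, and $z_{t-1}z_t$ has anchor $v_{t-1}v_t$. Each object lies within $\varepsilon$ of its anchor, so objects whose anchors share no vertex are disjoint for small $\varepsilon$. Now fix a vertex $v$ of $D$, and partition the plane into $v$, the open rays along its edges and bisectors, and its half-corners. The objects whose anchors include $v$ lie in different parts, except for a point $z_t$ and the open segment $v_tz_t$. So these objects are disjoint too.
\end{proof}

\subsection{Spanning paths in one face}\label{sec:face}

Let $F$ be a face, bounded or not, of a planar drawing $G$. Suppose that $F$ has $N$ corners and is incident to $s\ge2$ components, and that on each of them a corner of $F$ has been chosen as its \emph{attachment corner}.

Enclose $G$ in a large triangle and extend the result to a triangulation without further vertices. If $q$ of the triangles lie in $F$, then summing their angles gives $q\pi\le 2\pi N+\pi$, so $q\le2N+1$. Call two of these triangles adjacent if they share a side that is not an edge of $G$. This adjacency graph is connected because $F$ is. Draw a spanning tree $S$ of it, with a vertex at the centroid of each triangle and with each edge subdivided at the midpoint of the shared side. Every attachment corner contains an angle of one of the triangles; join its vertex to the centroid of that triangle by an edge, the \emph{leg} of the component. All these segments join the centroid of a triangle to its boundary, so $G$, $S$ and the legs form a planar drawing $D_1$. The triangulation is now discarded.

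Let $W$ be the boundary walk of $D_1$ that starts at some corner on $S$. It goes around $S$, and at each leg it makes an \emph{excursion}: out along the leg, once along the boundary walk of the component in $F$, and back along the leg. Its length is at most
\[
  4(q-1)+2s+N\le 11N .
\]
Let $\rank(C)\in[0,11N]$ be the number of steps after which $W$ first reaches the component $C$.

\begin{lemma}\label{lem:route}
For every order $C_1,\ldots,C_s$ of the components incident to $F$, paths $P_1,\ldots,P_{s-1}$ with disjoint interiors in $F$ can be added to $G$, preserving planarity, so that
\begin{enumerate}
\item[(a)] $P_j$ joins the attachment corners of $C_j$ and $C_{j+1}$, and its number of interior vertices is at most $|\rank(C_j)-\rank(C_{j+1})|+1$; and
\item[(b)] for $1<j<s$, the path $P_{j-1}$ is the clockwise successor of $P_j$ at their common endpoint.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
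\centering
\begin{tikzpicture}[scale=1.2,font=\small]
  \draw[gray,very thick] (-0.5,0)--(6.5,0) node[right,black]{$S$};
  \draw[gray,very thick,dashed] (2,0)--(2,1);
  \draw[gray,very thick] (4,0)--(4,1) (6,0)--(6,1);
  \foreach \x in {0,2,4,6}{
    \draw[fill=gray!15] (\x,1)--(\x-0.5,1.8)--(\x+0.5,1.8)--cycle;
    \fill (\x,1) circle (1.3pt);}
  \node at (0,2.05) {$C_{j-1}$};
  \node at (2,2.05) {$C_j$};
  \node at (6,2.05) {$C_{j+1}$};
  \draw[thick] (0,1)--(0.3,0.9)--(0.3,0.3)--(1.7,0.3)--(1.7,0.9)--(2,1);
  \draw[thick,blue] (2,1)--(2.18,0.95)--(2.18,0.16)--(3.82,0.16)--(3.82,0.97)
    --(3.26,1.94)--(4.74,1.94)--(4.18,0.97)--(4.18,0.16)--(5.82,0.16)
    --(5.82,0.95)--(6,1);
  \node at (1,0.52) {$P_{j-1}$};
  \node[blue] at (3,0.38) {$P_j$};
  \node[below] at (2,0) {$e_j$};
  \node[below] at (6,0) {$e_{j+1}$};
\end{tikzpicture}
\caption{Step $j$, schematically: the path $P_j$ replaces the dashed leg $e_j$.}
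\label{fig:slide}
\end{figure}

\begin{proof}
Let $e_j$ be the leg of $C_j$ and let $a_j$ be its endpoint on $C_j$. For $j=1,\ldots,s-1$ we obtain a planar drawing $D_{j+1}$ from $D_j$ by adding a path $P_j$ from $a_j$ to $a_{j+1}$ and deleting $e_j$; see Figure~\ref{fig:slide}.

Thus in $D_j$ the legs $e_1,\ldots,e_{j-1}$ are gone, the components $C_1,\ldots,C_j$ and the paths between them hang from $S$ by the single edge $e_j$, and $C_{j+1},\ldots,C_s$ are untouched. The boundary walk of $D_j$ around $S$ is therefore $W$ with two changes: the excursions to $C_1,\ldots,C_{j-1}$ are omitted, and the part beyond $e_j$ of the excursion to $C_j$ may be longer.

Start at the corner that follows $e_{j+1}$ clockwise at $a_{j+1}$, which is where $W$ is at time $\rank(C_{j+1})$. Follow the boundary walk of $D_j$, forwards if $\rank(C_j)>\rank(C_{j+1})$ and backwards otherwise, and stop on first reaching $a_j$. We arrive along $e_j$, so we never enter the part beyond it. Hence we use only steps of $W$ between the times $\rank(C_j)$ and $\rank(C_{j+1})$. There are at least two steps, as we traverse both $e_{j+1}$ and $e_j$. Lemma~\ref{lem:follow}, applied to this subwalk in $D_j$, gives a path $P_j$ that satisfies~(a). Its interior starts in $F$ and avoids $G$, so it stays in $F$.

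At $a_{j+1}$, the path $P_j$ becomes the clockwise successor of $e_{j+1}$. At $a_j$ it lies next to $e_j$, so it takes the place of $e_j$ in the rotation when $e_j$ is deleted. If $j>1$, the previous step made $P_{j-1}$ the successor of $e_j$, and (b) follows.
\end{proof}

\subsection{Compatible drawings}

\begin{theorem}\label{thm:upper}
Let $G_1,\ldots,G_k$, $k\ge2$, be isomorphic planar drawings of a graph $\mathcal G$ with $n$ vertices and $r\ge2$ components. There is a compatible augmentation that adds at most $276\,nr^{1-1/k}$ edges, and fewer vertices than edges.
\end{theorem}

\begin{proof}
The drawings have the same corners and faces. Consider a face $F$ with $N$ corners and $s\ge2$ incident components, and choose the same attachment corners in all drawings. Section~\ref{sec:face} gives each of these components $C$ a rank $\rank_i(C)$ in $G_i$. Put
\[
   x(C)=(\rank_1(C),\ldots,\rank_k(C))\in[0,11N]^k .
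\]
By Lemma~\ref{lem:tour}, there is an order $C_1,\ldots,C_s$ for which the distances $d_j=\|x(C_j)-x(C_{j+1})\|_\infty$ sum to at most $44Ns^{1-1/k}$. Apply Lemma~\ref{lem:route} with this order in every $G_i$, and subdivide $P_j$ until it has exactly $d_j+1$ interior vertices. This adds $\sum_j(d_j+2)\le46Nr^{1-1/k}$ edges, and fewer vertices.

Do this in every such face. Paths in different faces do not interfere, and there are at most $6n$ corners in all. We obtain planar drawings $H_1,\ldots,H_k$ of one graph $\mathcal H$, of the claimed size. It is connected, since any two components that share a face have been linked. By (a) and (b), the $H_i$ have the same rotation system. The paths added in a face close no cycle and so do not split that face. The outer face of $H_i$ is thus what remains of the outer face of $G_i$, and is the same for all $i$. Hence $H_1,\ldots,H_k$ are isomorphic.
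\end{proof}

Finding $\mathcal H$ and its rotation system takes one triangulation per drawing and one sort per face, and so $O(kn\log n+nr^{1-1/k})$ time. Aloupis \etal\ have a separate theorem on running time that also covers the coordinates of the new vertices; we do not revisit that question.

\section{Lower Bounds}\label{sec:lower}

For an integer $L\ge1$, we draw a tree $T$ with $4L$ vertices, the \emph{maze}. For $t=1,\ldots,L$, take the $4$-cycle that bounds the square $[-t,t]^2$, and remove its left edge if $t$ is odd and its right edge if $t$ is even. Join $(t,t)$ to $(t+1,t+1)$ for each $t<L$. The \emph{level} of a point $p\in\R^2$ is $h(p)=\min\{\|p\|_\infty,L\}$.

\begin{lemma}\label{lem:level}
In a planar drawing that contains $T$, or a subdivision of $T$, the levels of the two ends of any edge differ by at most $3$.
\end{lemma}

\begin{proof}
This is clear for the edges of the maze. Let $pq$ be another edge, and suppose that $h(q)>h(p)+3$. Then three consecutive integers lie strictly between $h(p)$ and $h(q)$, and the open segment $pq$ meets the boundaries of the three corresponding squares in order. It avoids the maze, so it meets them in their removed edges. Its $x$-coordinate therefore changes sign twice, which is impossible along a segment.
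\end{proof}

\begin{theorem}\label{thm:lower}
Let $k\ge2$, $2\le r\le n-3$ and $L=\lfloor(n-r+1)/4\rfloor$. There are $k$ isomorphic planar drawings of a graph with $n$ vertices and $r$ components for which every compatible augmentation adds at least $Lr^{1-1/k}/36$ edges.
\end{theorem}

\begin{proof}
The graph $\mathcal G$ consists of $T$, subdivided to have $n-r+1$ vertices, and $r-1$ isolated vertices. Let $m=\lceil r^{1/k}\rceil+1\le3r^{1/k}$ and $\delta=L/m$. The grid $\{\delta,2\delta,\ldots,m\delta\}^k$ has $(m-1)m^{k-1}\ge r$ points whose first two coordinates differ. Assign a different such point $y(u)$ to each isolated vertex $u$.

In $G_i$, draw $T$ as above and put each $u$ at a point outside $T$ whose level is the $i$th coordinate of $y(u)$. Every level in $(0,L]$ has infinitely many such points, so we can take all $k(r-1)$ positions to be distinct. The complement of a tree and finitely many points is path-connected. We can therefore turn any $G_i$ into any other by moving the isolated vertices one at a time, and the drawings are isomorphic.

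Let $\mathcal H$ be a compatible augmentation, with drawings $H_1,\ldots,H_k$. Extend $y$ to all vertices of $\mathcal H$ by letting $y(v)$ list the levels of $v$ in $H_1,\ldots,H_k$. For each isolated vertex $u$ of $\mathcal G$, let
\[
   B_u=\{v\in V(\mathcal H):\|y(v)-y(u)\|_\infty<\delta/2\}.
\]
These sets are pairwise disjoint. They contain no vertex of $T$, since such a vertex has the same level in all drawings, while the first two coordinates of $y(u)$ differ by at least $\delta$. A path in $\mathcal H$ from $u$ to $T$ must therefore leave $B_u$. By Lemma~\ref{lem:level}, each of its edges moves $y$ by at most $3$ in the $\ell_\infty$ norm, so $|B_u|\ge\delta/6$. Hence $\mathcal H$ has at least
\[
   (r-1)\frac{\delta}{6}\ \ge\ \frac r2\cdot\frac{L}{18r^{1/k}}\ =\ \frac{Lr^{1-1/k}}{36}
\]
vertices outside $T$. Being connected, it has at least as many edges outside $T$, and all of these are new.
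\end{proof}

If $2\le r\le n/4$, then $L\ge(n-r-2)/4\ge n/8$, so at least $nr^{1-1/k}/288$ edges must be added. All but $r-1$ of the vertices counted in the proof are new, and $r\le\sqrt n\,r^{1-1/k}$, so $\Omega(nr^{1-1/k})$ vertices must be added as well. Together with Theorem~\ref{thm:upper}, this proves the Main Result.

\appendix
\section{Short Paths in a Cube}\label{app:tour}

The proof below is a version of the strip argument of Few~\cite{few}.

\begin{lemma}\label{lem:tour}
Any $s$ points in $[0,M]^k$ have an order $x_1,\ldots,x_s$ with $\sum_{j<s}\|x_j-x_{j+1}\|_\infty\le4Ms^{1-1/k}$.
\end{lemma}

\begin{proof}
Let $m=\lfloor s^{1/k}\rfloor\ge s^{1/k}/2$. Cut each of the first $k-1$ axes into $m$ equal intervals, which divides the cube into $m^{k-1}$ columns. Visit the columns one after another, and the points of each column in order of their last coordinate. A step inside a column costs at most $M/m$ plus the increase in the last coordinate, and these increases sum to at most $M$ per column. There are fewer than $m^{k-1}$ other steps, each costing at most $M$. The total is at most $sM/m+2Mm^{k-1}\le4Ms^{1-1/k}$.
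\end{proof}

\end{document}
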